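\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GND}{\mathcal{G}_{n,d}}
\newcommand{\HAM}{\mathcal{HAM}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the local resilience of Hamiltonicity\\ in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Shimon, Krivelevich and Sudakov proved that for every $\eps>0$ and every large enough fixed $d$, with high probability the random $d$-regular graph has local resilience at least $(1-\eps)d/6$ with respect to Hamiltonicity. We give a short proof of this theorem, consisting of P\'osa's lemma and two first moment calculations in the configuration model. One further counting argument, which is deterministic, raises the bound to the asymptotically optimal $(1/2-\eps)d$, first obtained by Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus.
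\end{abstract}

\section{Introduction}\label{s:intro}
Suppose that a graph has a monotone increasing property $\mathcal P$. How many edges must an adversary be allowed to delete at each vertex in order to destroy it? The systematic study of this question began with Sudakov and Vu \cite{SV}.

\begin{defn}
The \emph{local resilience} $r_\ell(G,\mathcal P)$ is the least value of $\Delta(H)$ over all subgraphs $H\subseteq G$ for which $G-H$ does not have $\mathcal P$.
\end{defn}

We consider the property $\HAM$ of containing a Hamilton cycle. For a $d$-regular graph $G$, the inequality $r_\ell(G,\HAM)>r$ says that every spanning subgraph of minimum degree at least $d-r$ is Hamiltonian, so it is an analogue of Dirac's theorem. Our host graph is drawn from $\GND$, the uniform distribution on $d$-regular graphs with vertex set $[n]$. The degree $d$ is fixed, and an event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$ with $dn$ even.

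\subsection{Previous work}
Robinson and Wormald \cite{RW} showed that $\GND$ is w.h.p.\ Hamiltonian for every fixed $d\ge3$. The main theorem of Ben-Shimon, Krivelevich and Sudakov \cite[Theorem 4]{BKS} states that for every $\eps>0$ and every fixed $d\ge d_0(\eps)$, w.h.p.
\begin{equation}\label{e:BKS}
r_\ell(\GND,\HAM)\ge(1-\eps)d/6 .
\end{equation}
Their proof uses contiguity to split the graph into two independent random regular graphs. The first supplies a sparse expander, by way of Friedman's eigenvalue theorem. The second supplies a sequence of \emph{boosters}, edges that lengthen a longest path or close a Hamilton cycle. This step uses a refined analysis of P\'osa's rotations, together with McKay's enumeration theorem and switching estimates for irregular degree sequences.

For the binomial random graph, the optimal constant $1/2$ was obtained by Lee and Sudakov \cite{LS}. Hitting time versions are due to Montgomery \cite{Mon} and to Nenadov, Steger and Truji\'c \cite{NST}. For $\GND$, the constant $1/2$ was conjectured in \cite{BKS} and proved by Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus \cite{CEGKO}, whose work is the closest to ours. They establish edge distribution estimates, extract an expander of small maximum degree, and use a second sparse subgraph to find Montgomery's two-edge boosters. These are added in up to $n$ rounds, during which the degrees must be kept under control. More recently, Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov \cite{DKLMPS} extended the result to pseudo-random graphs. They use the sparse regularity lemma and a bipartite version of the theorem that expanders are Hamiltonian \cite{DMMPS}.

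\subsection{Our results}
The theorems below are known, and our contribution is their proofs. The first gives \eqref{e:BKS} for all $\eps>0$ at once.

\begin{mainthm}\label{t:sixth}
There is a constant $d_0$ such that for every fixed $d\ge d_0$, w.h.p.
$$r_\ell(\GND,\HAM)>d/6 .$$
\end{mainthm}

The proof runs as follows. Suppose that $G\sim\GND$ has a non-Hamiltonian subgraph $G'$ of minimum degree at least $5d/6$. We find in $G'$ an expander with $O(n)$ edges, the implied constant being independent of $d$, and add to it a longest path of $G'$. By P\'osa's lemma, the resulting graph $\Gamma$ determines, for a fifth of the vertices, a set of size at most $4n/5$ containing all their neighbors in $G'$. But $4/5<5/6$, and a union bound shows that no subgraph as sparse as $\Gamma$ can predict this much about $G$.

With no further probabilistic work we also recover the theorem of \cite{CEGKO} for fixed $d$.

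\begin{mainthm}\label{t:half}
For every $\eps>0$ there is a constant $d_0(\eps)$ such that for every fixed $d\ge d_0(\eps)$, w.h.p.
$$r_\ell(\GND,\HAM)>(1/2-\eps)d .$$
\end{mainthm}

We use only two results without proof: the Azuma--Hoeffding inequality, and the fact that the configuration model produces a simple graph with probability bounded away from zero.

Several of the ideas are borrowed. Thinning a graph by random choices at each vertex, and then taking a union bound over sparse subgraphs, comes from \cite{BKS}. Lemma \ref{l:predict} is a form of this union bound; related forms appear in \cite{LS}, \cite[Section 3.1]{Mon} and \cite{CEGKO}. Adjoining a longest path of the larger graph to the sparse one is done in \cite{LS}. The use of two new edges at a time to reach the constant $1/2$ is from \cite{Mon}.

To the best of our knowledge, two steps are new. The first is the analysis of the thinning in Lemma \ref{l:expander}. We bound its failure probability by a quantity that does not depend on the adversary, and average this quantity over $G$. One calculation then covers sets of all sizes, and no eigenvalue or edge distribution estimate is needed. The second, used only for Theorem \ref{t:half}, is to enlarge $\Gamma$ greedily until no edge of $G'$ creates many new pairs of ends of longest paths. This is in the spirit of the container method of Kleitman and Winston \cite{KW}. It replaces both the second sparse subgraph and the rounds of boosters in \cite{Mon,CEGKO}.

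\subsection{Organization}
Section \ref{s:prelim} fixes notation and states the two quoted results. Section \ref{s:sparse} contains the two probabilistic lemmas. The theorems are proved in Section \ref{s:ham}, and Section \ref{s:remarks} closes with a few remarks.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
Apart from paths and cycles, all graphs and subgraphs have vertex set $V=[n]$, and $n$ is assumed to be large in terms of all other parameters. For $S\subseteq V$, let $N_G(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and let $N_G(v)=N_G(\{v\})$. We write $d_G(v,T)$ for the number of neighbors of $v$ in $T$, and $\ell(G)$ for the length of a longest path in $G$. The minimum and maximum degrees are $\delta(G)$ and $\Delta(G)$.

We use the following form of the Azuma--Hoeffding inequality (see e.g.\ \cite{McD}).

\begin{thm}\label{t:azuma}
Let $Z_1,\dots,Z_t$ be random variables with values in $[0,2]$, adapted to a filtration $(\mathcal F_i)$, such that $\Exp{Z_i\mid\mathcal F_{i-1}}\le\mu$ for all $i$. Then for every $\eta>0$,
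$$\Prob{Z_1+\dots+Z_t\ge(\mu+\eta)t}\le e^{-\eta^2t/2}.$$
\end{thm}

\subsection{Random regular graphs}
In the \emph{configuration model}, each vertex owns $d$ \emph{points}, and $M$ is a uniformly random perfect matching of the $dn$ points. Replacing each point by its owner projects $M$ to a $d$-regular multigraph $G$. In this model $d_G(v,T)$ denotes the number of points of $v$ whose partner is owned by a vertex of $T$. This agrees with the earlier notation when $G$ is simple. Conditioned on containing some given pairs, $M$ is uniform on the remaining points, so its pairs may be exposed one at a time.

\begin{thm}[Bollob\'as \cite{Bol}; see also \cite{Wor}]\label{t:config}
For fixed $d$, the probability that $G$ is simple tends to $e^{(1-d^2)/4}$. Conditioned on being simple, $G$ has distribution $\GND$.
\end{thm}

Thus an event of probability $o(1)$ in the configuration model also has probability $o(1)$ in $\GND$.

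\section{Sparse subgraphs of $\GND$}\label{s:sparse}

\begin{defn}
A graph $\Gamma$ is a \emph{$\beta$-expander} if $|N_\Gamma(S)|\ge2|S|$ for every $S\subseteq V$ with $|S|\le\beta n$.
\end{defn}

Adding edges preserves this property. Every component of a $\beta$-expander has more than $\beta n$ vertices, since its neighborhood is empty. Our first lemma finds an expander whose number of edges is bounded independently of $d$.

\begin{lem}\label{l:expander}
Let $\alpha,\beta\in(0,1)$ satisfy $3\beta<\alpha^2$. There are constants $K$ and $d_0$ such that for every fixed $d\ge d_0$, w.h.p.\ $G\sim\GND$ has the following property. Every $G'\subseteq G$ with $\delta(G')\ge\alpha d$ contains a $\beta$-expander with at most $Kn$ edges.
\end{lem}

\begin{proof}
Fix $q$ with $\sqrt{3\beta}/\alpha<q<1$, and then an integer $K\ge8$ with $(e/\beta)^3q^K\le1/2$. Let $d$ be so large that $\alpha-K/d\ge\sqrt{3\beta}/q$. Then
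\begin{equation}\label{e:ratio}
\binom dK\Big/\binom{\lceil\alpha d\rceil}{K}\le\left(\frac{d}{\alpha d-K}\right)^K\le\left(\frac{q}{\sqrt{3\beta}}\right)^K .
\end{equation}

Given $G$ and $G'$, let each vertex independently choose a uniformly random set of $K$ of its neighbors in $G'$, and keep the edges joining it to them. If the resulting graph is not a $\beta$-expander, then there are sets $S\subseteq T\subseteq V$ with $1\le|S|\le\beta n$ and $|T|=3|S|$ such that all choices made by the vertices of $S$ lie in $T$. The probability of this is at most
$$W(G)=\sum_{(S,T)}\ \prod_{v\in S}\left[\binom{d_G(v,T)}{K}\Big/\binom{\lceil\alpha d\rceil}{K}\right],$$
where the sum is over all pairs $S\subseteq T$ of such sizes. The quantity $W(G)$ does not depend on $G'$. So if $W(G)<1$, then \emph{every} $G'$ contains the required expander. By Markov's inequality and Theorem \ref{t:config}, it suffices to show that $\Exp{W}=o(1)$ in the configuration model.

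Fix $(S,T)$ with $|S|=s$. Consider the $\binom dK^s$ sets $A$ that consist of $K$ points of each vertex of $S$. The product $\prod_{v\in S}\binom{d_G(v,T)}{K}$ counts those $A$ all of whose points are matched to points of $T$. For a given $A$, expose the partners of its points one at a time, skipping points that are already matched. This takes at least $Ks/2$ steps. If the first $i$ exposed pairs lie inside $T$, then the next one does with probability $(3sd-2i-1)/(nd-2i-1)\le3s/n$. Hence $A$ is counted with probability at most $(3s/n)^{Ks/2}$.

There are at most $\binom ns\binom n{2s}\le(en/s)^{3s}$ pairs $(S,T)$ with $|S|=s$. By \eqref{e:ratio} and the choice of $K$,
\begin{align*}
\Exp{W}&\le\sum_{1\le s\le\beta n}\left[\left(\frac{en}{s}\right)^3\left(\frac{q}{\sqrt{3\beta}}\right)^K\left(\frac{3s}{n}\right)^{K/2}\right]^s\\
&=\sum_{1\le s\le\beta n}\left[\left(\frac e\beta\right)^3q^K\left(\frac{s}{\beta n}\right)^{K/2-3}\right]^s
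\le\sum_{s\ge1}2^{-s}\frac{s}{\beta n}=\frac{2}{\beta n}.\qedhere
\end{align*}
\end{proof}

In the second lemma, think of $C_\Gamma(v)$ as a guess, made after seeing only $\Gamma$, of where the neighbors of $v$ lie. If $\Gamma$ is sparse, few such guesses can do noticeably better than chance.

\begin{lem}\label{l:predict}
Let $0<\rho<\alpha\le1$, $\beta>0$ and $L\ge1$. There is a constant $d_0$ such that the following holds for every fixed $d\ge d_0$. Suppose that a set $C_\Gamma(v)\subseteq V$ is specified in advance for every graph $\Gamma$ on $V$ and every $v\in V$. Then w.h.p.\ $G\sim\GND$ is such that for every $\Gamma\subseteq G$ with at most $Ln$ edges, fewer than $\beta n$ vertices $v$ satisfy
\begin{equation}\label{e:guess}
|C_\Gamma(v)|\le\rho n\qquad\text{and}\qquad d_G(v,C_\Gamma(v))\ge\alpha d .
\end{equation}
\end{lem}

\begin{proof}
Set $\eta=\min\{\beta,(\alpha-\rho)/10\}$ and $k=\lceil\eta n\rceil$, and let $d$ be so large that
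\begin{equation}\label{e:dlarge}
d\ge2L/\eta^2\qquad\text{and}\qquad2\left(\frac{ed}{2L}\right)^{L}e^{-\eta^3d/2}<1 .
\end{equation}
We work in the configuration model. Fix a set $F$ of at most $Ln$ disjoint pairs of points that projects to a simple graph $\Gamma$. Fix also a set $X$ of $k$ vertices, each satisfying $|C_\Gamma(v)|\le\rho n$. We condition on $F\subseteq M$ and bound the probability that \eqref{e:guess} holds for all $v\in X$.

For $i=1,\dots,kd$, take the first unmatched point owned by a vertex $v\in X$, and expose its partner. Let $w$ be the owner of the partner, and put
$$Z_i=\mathbf 1_{w\in C_\Gamma(v)}+\mathbf 1_{w\in X}.$$
If no such point remains, put $Z_i=0$. The pair exposed in step $i$ contributes at most $Z_i$ to $\sum_{v\in X}d_G(v,C_\Gamma(v))$, and the pairs of $F$ contribute at most $2Ln\le\eta kd$ in total. So if \eqref{e:guess} holds for all $v\in X$, then $\sum_iZ_i\ge(\alpha-\eta)kd$.

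In each step the partner is uniform on a set that omits at most $2Ln+2kd\le3\eta nd$ of the $nd$ points. Hence, for any $U\subseteq V$, the conditional probability that $w\in U$ is at most $|U|/n+3\eta$. The conditional expectation of $Z_i$ is therefore at most
$$\rho+k/n+6\eta\le\rho+8\eta\le\alpha-2\eta .$$
By Theorem \ref{t:azuma}, the probability we seek is at most $e^{-\eta^2kd/2}\le e^{-\eta^3nd/2}$.

It remains to sum over $X$ and $F$. There are at most $2^n$ sets $X$. Since $M$ always consists of $nd/2$ pairs,
$$\sum_F\Prob{F\subseteq M}\le\sum_{m\le Ln}\binom{nd/2}{m}\le\left(\frac{ed}{2L}\right)^{Ln}.$$
The total failure probability is thus at most $\bigl(2(ed/2L)^Le^{-\eta^3d/2}\bigr)^n$, which is $o(1)$ by \eqref{e:dlarge}. Theorem \ref{t:config} completes the proof.
\end{proof}

\section{Resilience of Hamiltonicity}\label{s:ham}
The rest of the argument is deterministic.

\subsection{P\'osa's rotation-extension technique}
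\begin{defn}
For a graph $\Gamma$ and a vertex $x$, let $R_\Gamma(x)$ be the set of vertices $y$ such that some longest path of $\Gamma$ has ends $x$ and $y$.
\end{defn}

Let $Q$ be a path from $x$ to $y$, let $z\ne y$ be a vertex of $Q$, and let $z^+$ be its successor on $Q$. Deleting $zz^+$ and adding $yz$ gives a path from $x$ to $z^+$ on the same vertices. This operation is the \emph{rotation} of $Q$ along $yz$. We allow the case $z^+=y$, in which it returns $Q$. The next two lemmas are classical \cite{Pos}, and we include their proofs for completeness.

\begin{lem}\label{l:posa}
If $\Gamma$ is a $\beta$-expander, then more than $\beta n$ vertices $x$ satisfy $|R_\Gamma(x)|>\beta n$.
\end{lem}

\begin{proof}
Let $P$ be a longest path of $\Gamma$, starting at $x$. Let $S\subseteq R_\Gamma(x)$ be the set of last vertices of all paths obtained from $P$ by zero or more rotations along edges of $\Gamma$. We claim that every $z\in N_\Gamma(S)$ is next to a vertex of $S$ on $P$.

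Take $y\in S$ adjacent to $z$, and a sequence of rotations leading from $P$ to a path that ends at $y$. This path contains $z$, as it is longest, so we may append to the sequence the rotation along $yz$, which deletes an edge at $z$. Consider the first rotation in the sequence that deletes an edge at $z$. Since $z\notin S$, no earlier rotation added an edge at $z$, and so the deleted edge belongs to $P$. One of its ends becomes the last vertex and hence lies in $S$. This end is not $z$, which proves the claim.

The last vertex of $P$ lies in $S$ and has only one neighbor on $P$. Hence $|N_\Gamma(S)|<2|S|$, and so $|R_\Gamma(x)|\ge|S|>\beta n$. Every vertex of $S$ is an end of a longest path, so it can play the role of $x$.
\end{proof}

\begin{lem}\label{l:ends}
Let $G'$ be connected and non-Hamiltonian, and let $\Gamma\subseteq G'$ contain a longest path of $G'$. Then $N_{G'}(x)\cap R_\Gamma(x)=\emptyset$ for every vertex $x$.
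\end{lem}

\begin{proof}
Otherwise an edge of $G'$ closes a longest path of $G'$ into a cycle. The cycle is not spanning, so some edge of $G'$ leaves its vertex set. This gives a longer path.
\end{proof}

\subsection{Proof of Theorem \ref{t:sixth}}
Let $\alpha=5/6$ and $\beta=1/5$, so that $3\beta<\alpha^2$, and let $K$ be given by Lemma \ref{l:expander}. Apply Lemma \ref{l:predict} with the same $\alpha$ and $\beta$, and with
$$\rho=4/5,\qquad L=K+1,\qquad C_\Gamma(v)=V\setminus R_\Gamma(v).$$
For large fixed $d$, w.h.p.\ $G\sim\GND$ satisfies the conclusions of both lemmas. Suppose that such a $G$ has a non-Hamiltonian subgraph $G'$ with $\delta(G')\ge5d/6$.

Take a $\beta$-expander in $G'$ with at most $Kn$ edges, and add to it a longest path of $G'$. The result is a $\beta$-expander $\Gamma\subseteq G'$ with at most $Ln$ edges. Every component of $\Gamma$ contains a set of $\lfloor n/5\rfloor$ vertices together with its neighborhood, and so has at least $3\lfloor n/5\rfloor>n/2$ vertices. Hence $\Gamma$ and $G'$ are connected.

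By Lemma \ref{l:ends}, every vertex $v$ has $N_{G'}(v)\subseteq C_\Gamma(v)$, and therefore $d_G(v,C_\Gamma(v))\ge\alpha d$. By Lemma \ref{l:posa}, more than $\beta n$ vertices have $|C_\Gamma(v)|\le\rho n$. This contradicts the conclusion of Lemma \ref{l:predict}. \hfill$\square$

\subsection{Proof of Theorem \ref{t:half}}
We repeat the argument with a better guess $C_\Gamma(v)$. We may assume that $\eps<1/2$. Set
$$\beta=1/13,\qquad\gamma=\eps\beta^2/4,\qquad f(\Gamma)=\sum_{x\in V}|R_\Gamma(x)| .$$

\begin{defn}\label{d:idle}
A pair $yz$ of distinct vertices is \emph{idle} for $\Gamma$ if
$$z\notin R_\Gamma(y),\qquad\ell(\Gamma+yz)=\ell(\Gamma),\qquad f(\Gamma+yz)\le f(\Gamma)+\gamma n .$$
Let $I_\Gamma(y)$ be the set of vertices $z$ for which $yz$ is idle.
\end{defn}

The idle pairs form a graph determined by $\Gamma$. We apply to it the pigeonhole step from the usual proof of Dirac's theorem.

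\begin{lem}\label{l:idle}
If $\Gamma$ is a $\beta$-expander, then at least $\beta n/2$ vertices $v$ satisfy $|I_\Gamma(v)|\le(1+\eps)n/2$.
\end{lem}

\begin{proof}
Call $v$ \emph{large} if $|I_\Gamma(v)|>(1+\eps)n/2$, and suppose that fewer than $\beta n/2$ vertices are not large. By Lemma \ref{l:posa}, there are more than $(\beta n/2)^2$ ordered pairs $(x,y)$ of large vertices with $y\in R_\Gamma(x)$.

Fix such a pair, and a longest path of $\Gamma$ from $x$ to $y$. Every $z\in I_\Gamma(y)$ lies on this path, because $\ell(\Gamma+yz)=\ell(\Gamma)$. The sets $\{z^+:z\in I_\Gamma(y)\}$ and $I_\Gamma(x)$ each have more than $(1+\eps)n/2$ elements, so more than $\eps n$ vertices $z\in I_\Gamma(y)$ have $z^+\in I_\Gamma(x)$. For each of them $z^+\notin R_\Gamma(x)$ by Definition \ref{d:idle}, while the rotation along $yz$ shows that $z^+\in R_{\Gamma+yz}(x)$.

We have found more than $(\beta n/2)^2\eps n=\gamma n^3$ triples $(x,y,z)$ such that $yz$ is idle and $R_{\Gamma+yz}(x)\setminus R_\Gamma(x)\ne\emptyset$. Some pair $(y,z)$ occurs in more than $\gamma n$ of them. Since $\ell(\Gamma+yz)=\ell(\Gamma)$, we also have $R_{\Gamma+yz}(x)\supseteq R_\Gamma(x)$ for every $x\in V$. Hence $f(\Gamma+yz)>f(\Gamma)+\gamma n$, although $yz$ is idle. This is a contradiction.
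\end{proof}

We can now prove the theorem. Since $3\beta<(1/2)^2$, Lemma \ref{l:expander} applies with $\alpha=1/2$ and gives a constant $K$. We use Lemma \ref{l:predict} twice, with $\beta/2$ in place of $\beta$ and with
$$\alpha=1/2+\eps,\qquad\rho=(1+\eps)/2,\qquad L=K+1+1/\gamma .$$
In the first application $C_\Gamma(v)$ is the vertex set of the component of $v$ in $\Gamma$, and in the second $C_\Gamma(v)=I_\Gamma(v)$. For large fixed $d$, w.h.p.\ $G\sim\GND$ satisfies all three conclusions. Let $G'\subseteq G$ have $\delta(G')\ge(1/2+\eps)d$, and let $\Gamma_0\subseteq G'$ be a $\beta$-expander with at most $Kn$ edges.

First, $G'$ is connected. Indeed, adding to $\Gamma_0$ a spanning tree of each component of $G'$ gives a graph with at most $Ln$ edges and the same components as $G'$. If there were several components, the smallest would have between $\beta n$ and $n/2$ vertices. All of these would satisfy \eqref{e:guess}, contrary to the first application.

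Suppose now that $G'$ is not Hamiltonian. Add a longest path of $G'$ to $\Gamma_0$. Then, as long as some edge of $G'$ would increase $f$ by more than $\gamma n$, add such an edge. Since $0\le f\le n^2$, this stops after at most $n/\gamma$ steps, at a $\beta$-expander $\Gamma\subseteq G'$ with at most $Ln$ edges.

Every edge of $G'$ is idle for $\Gamma$. The first condition of Definition \ref{d:idle} holds by Lemma \ref{l:ends}, the second because $\ell(\Gamma)=\ell(G')$, and the third because the process has stopped. Thus $d_G(v,I_\Gamma(v))\ge(1/2+\eps)d$ for every $v$. By Lemma \ref{l:idle}, at least $\beta n/2$ vertices satisfy \eqref{e:guess}, contrary to the second application. \hfill$\square$

\section{Discussion and concluding remarks}\label{s:remarks}
\begin{itemize}
\item In the proof of Theorem \ref{t:half}, Lemma \ref{l:expander} is used with absolute constants, and Lemma \ref{l:predict} with $L=O(1/\eps)$ and $\eta=\eps/20$. By \eqref{e:dlarge}, one can take $d_0(\eps)=O(\eps^{-4}\log(1/\eps))$. It is noted in \cite{CEGKO} that a polynomial in $1/\eps$ suffices, that order $1/\eps$ is necessary, and that the constant $1/2$ cannot be improved.

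\item Like \cite{BKS}, we have treated fixed $d$ only, while \cite{CEGKO} also allows $d$ to grow with $n$. The randomness of $G$ is used in an essential way in Lemma \ref{l:predict}, so our argument does not give the pseudo-random theorem of \cite{DKLMPS}. It would be interesting to have a comparably short proof of that result.
\end{itemize}

\end{document}
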